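\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\cost}{\operatorname{cost}}

\title{Approximate Strong Connectivity Preservers of Almost-Optimal Size\\
under Any Number of Edge Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subgraph that keeps the strongly connected components of an $n$-vertex
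directed graph under every set of $k$ edge failures may need
$\Omega(2^kn)$ edges, and hence $\Omega(n^2)$ edges once $k\geq\log_2n$.
We show that this barrier comes only from pairs that the failures leave
barely connected. For all $k\geq1$ and $0<\eps\leq1$, every directed
graph $G$ has a subgraph $H$ with $k\,n^{1+O((\eps\log n)^{-1/4})}$ edges
and the following property. After any set $F$ of at most $k$ failures,
two vertices that still have more than $\eps|F|$ edge-disjoint paths in
each direction in $G-F$ are strongly connected in $H-F$. For fixed $\eps$
the size is $kn^{1+o(1)}$, which is within a subpolynomial factor of the
tight bound for undirected graphs. A randomized algorithm finds $H$ in
polynomial time for every $k$. For $1/k\leq\eps\leq1/2$ we prove a lower
bound of $\Omega(\min\{n^2,\eps2^{1/\eps}kn\})$ edges, so
$\eps=\Theta(1/\log n)$ is the threshold for size $kn^{1+o(1)}$.
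For reachability from one root, $O((\eps k+1)\ee^{1/\eps}n)$ edges suffice.
\end{abstract}

\section{Introduction}\label{sec:intro}

An undirected graph has a subgraph with $O(kn)$ edges that has the same
components after any $k$ edge failures~\cite{ni}. This bound is useful
for all $k=o(n)$. For directed graphs the corresponding bounds are
exponential in $k$, and they give no saving beyond logarithmically many
failures. We ask what a sparse subgraph can still guarantee in that range.

Let $G=(V,E)$ be a simple directed graph on $n\geq2$ vertices. We write
SCC for strongly connected component, and $X-F$ for the graph $X$ without
the edges of $F$. Let $\lambda_X(u,v)$ be the largest $j$ such that $X$
has $j$ edge-disjoint $u$--$v$ paths and also $j$ edge-disjoint $v$--$u$
paths. By Menger's theorem, this is the number of edge deletions needed
to put $u$ and $v$ in different SCCs. A spanning subgraph $H\subseteq G$
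is a \emph{$(k,\eps)$-preserver} if, for all distinct $u,v$ and all
$F\subseteq E$ with $|F|\leq k$,
\begin{equation}\label{eq:definition}
 \lambda_{G-F}(u,v)>\eps|F|
 \quad\Longrightarrow\quad
 u\text{ and }v\text{ are strongly connected in }H-F.
\end{equation}
Equivalently, whenever $F$ separates a pair in $H$, at most $\eps|F|$
further deletions separate that pair in $G$. For $\eps<1/k$ this says that
$G-F$ and $H-F$ have the same SCCs. We call such a preserver \emph{exact}.

\subsection{Prior bounds and the exponential barrier}

Georgiadis, Italiano, and Parotsidis~\cite{gip} gave exact preservers
with $O(n)$ edges for one failure. Chakraborty and Choudhary~\cite{cc}
gave the first subquadratic bound for each fixed $k$. Hoppenworth,
Saranurak, and Wang (HSW)~\cite{hsw} reduced it to $O(k4^kn\log n)$.
Lee and Fan~\cite{lf} showed that $\Omega(n\log n)$ edges are needed
already for $k=2$, and constructed two-failure preservers of optimal size
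in subcubic time. This settles the order of the size for fixed $k$.
They ask what happens when $k$ grows with $n$.

For exact preservers, the dependence on $k$ must be exponential.
Baswana, Choudhary, and Roditty (BCR)~\cite{bcr} proved that
$\Theta(2^kn)$ is the right bound even for reachability from one root,
and their lower bound carries over to SCCs~\cite{cc}. Preserving rooted
flow values up to $j$ takes $\Theta(j2^kn)$ edges, as shown by Bansal,
Choudhary, Dhanoa, and Wardhan~\cite{bcdw}. All these lower bounds hold
until they reach $n^2$.

A polynomial dependence on $k$ is known for a different task. HSW show
that $O(\sqrt k\,n^{3/2})$ edges preserve all values
$\min\{k,\lambda_G(u,v)\}$ of the intact graph~\cite[Theorem 1.3]{hsw}.
Such a subgraph protects a pair against fewer than
$\min\{k,\lambda_G(u,v)\}$ failures. It promises nothing for a larger failure set, even one that
leaves the connectivity of the pair in $G$ unchanged.
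Table~\ref{tab:prior} collects these results.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Preserved after $k$ failures & Edges & Construction time\\
\midrule
HSW~\cite{hsw} & all SCCs & $O(k4^kn\log n)$ & $n^{O(k)}$\\
Lee--Fan~\cite{lf}, $k=2$ & all SCCs & $\Theta(n\log n)$ & subcubic\\
Theorem~\ref{thm:main} & pairs with $\lambda_{G-F}>\eps k$
 & $kn^{1+o(1)}$ & polynomial\\
\midrule
BCR~\cite{bcr} & rooted reachability & $\Theta(2^kn)$ & $O(2^k|E|n)$\\
Theorem~\ref{thm:rooted} & targets with more than $\eps k$ paths
 & $\Theta(kn)$ & polynomial\\
\bottomrule
\end{tabular}
\caption{Worst-case bounds for $k$ edge failures. In the two rows from
this paper, $\eps>0$ is fixed.}
\label{tab:prior}
\end{table}

\subsection{Our results}

Logarithms are to base two. All hidden constants are independent of $k$
and $\eps$.

\begin{theorem}[Construction]\label{thm:main}
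For all $k\geq1$ and $0<\eps\leq1$, every directed graph on $n$ vertices
has a $(k,\eps)$-preserver with at most
\[
 k\cdot n^{1+O\left((\eps\log n)^{-1/4}\right)}
\]
edges. For every fixed $c>0$, a randomized algorithm running in time
$n^{O(1)}$ finds one with probability at least $1-n^{-c}$.
\end{theorem}

For example, take $k=\sqrt n$ and $\eps=0.01$. Exact preservation may
require $\Omega(n^2)$ edges, whereas Theorem~\ref{thm:main} uses
$n^{3/2+o(1)}$. One subgraph serves all failure sets and all pairs.

\begin{theorem}[Necessary edges]\label{thm:lower}
For $1/k\leq\eps\leq1/2$, some simple directed graph on $n$ vertices
requires $\Omega(\min\{n^2,\eps2^{1/\eps}kn\})$ edges in every
$(k,\eps)$-preserver.
\end{theorem}

Let $s(n,k,\eps)$ be the worst-case size of a smallest
$(k,\eps)$-preserver. The two theorems determine how much slack is needed
to match the undirected bound up to a subpolynomial factor.

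\begin{corollary}[Threshold]\label{cor:threshold}
Fix $\delta>0$. Let $k\leq n^{1-\delta}$ and $1/k\leq\eps\leq1/2$ be
functions of $n$. Then $s(n,k,\eps)=\Omega(kn)$, and
$s(n,k,\eps)=kn^{1+o(1)}$ if and only if $\eps\log n\to\infty$.
\end{corollary}

The same subgraph approximates connectivity values after failures.

\begin{corollary}[Connectivity values]\label{cor:values}
If $H$ is a $(2k,\eps/2)$-preserver, then for all $|F|\leq k$ and all
distinct $u,v$,
\[
 \min\{k,\lambda_{G-F}(u,v)\}-\eps k
 \ \leq\ \lambda_{H-F}(u,v)\ \leq\ \lambda_{G-F}(u,v).
\]
Moreover, $\lambda_G(u,v)\leq(1+\eps)\lambda_H(u,v)$ whenever
$\lambda_H(u,v)\leq k$.
\end{corollary}

The second assertion is a $(1+\eps)$-approximate version of HSW's
$k$-connectivity preserver. For fixed $\eps$ it has $kn^{1+o(1)}$ edges
in place of $O(\sqrt k\,n^{3/2})$.

For a single root there is no subpolynomial overhead.

\begin{theorem}[Rooted preservers]\label{thm:rooted}
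Given a root $\rho$, a deterministic polynomial-time algorithm finds a
subgraph $H$ with indegrees at most $2\ee^{\lceil1/\eps\rceil}(\eps k+1)$
and the following property. For each $F$ with $|F|\leq k$ there is an
edge set $F'$ with $|F'|\leq\eps|F|$ such that every vertex reachable
from $\rho$ in $G-F-F'$ is reachable from $\rho$ in $H-F$.
The lower bound of Theorem~\ref{thm:lower} holds for this problem too.
\end{theorem}

Thus, in the rooted problem, the factor $2^k$ becomes
$k\cdot2^{\Theta(1/\eps)}$. These results concern the relaxed
guarantee~\eqref{eq:definition}. They do not improve the size of exact
preservers.

\subsection{Prior techniques and our contributions}

BCR~\cite{bcr} select incoming edges by repeatedly advancing a farthest
minimum cut, and HSW's cut containers~\cite[Lemma 4.1]{hsw} develop the
same idea. In these arguments a round may double the cut and is
guaranteed to account for only one failure. Restricting a vertex to the
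incoming edges used by a flow goes back to Lov\'asz~\cite{lovasz}; see
also~\cite{bcdw}. Our lower bound is the BCR tree with thickened edges.

Anand, Saranurak, and Wang~\cite{asw} hit large components by sampling
and then recurse on families of small sets with bounded overlap. Our
recursion has the same outline. Their overlap bound comes from important
separators and is exponential in $k$. We use instead the ball-growing
argument for sparse covers of Awerbuch and Peleg~\cite{ap}. We also use
the directed sparsest-cut algorithm of Leighton and Rao~\cite{lr}.

Three ingredients are new. The first is a continuous version of the
farthest-cut process, which we call a \emph{sweep}. It pays a constant
factor in cut size for a constant fraction of the relevant failures.
The second is a comparison lemma for sweeps, which lets many rooted
preservers with different roots share one sparse edge set. The third is a
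padding lemma for directed cuts, which makes ball growing applicable to
strong connectivity.

\section{Technical overview}\label{sec:overview}

Suppose that $u$ cannot reach $v$ in $H-F$. Let $S$ be the set of
vertices that $u$ cannot reach there. Every edge of $H$ entering $S$ has
failed, but $G$ may have many more edges entering $S$. We must find a few
further deletions that separate $u$ from $v$ in $G$. These deletions
appear only in the analysis. The construction does not know $F$.

\subsection{A sweep trades cut size for error}

Start with a farthest minimum cut between a source and a set of sinks.
Inject flow at unit rate at the head of each cut edge. When the sinks can
accept no more of this flow, a farther cut has become saturated, and we
move to it. Run this process for time $p$.

The current cut carries only flow that started behind it, and the
injection rate is at most the cut size. The cut therefore grows by a
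factor of at most $\ee^p$. Now let $R$ be a set without sinks that has $k$
outgoing edges. At most $k$ units can ever be injected into $R$.
So at some time, at most $k/p$ cut edges have their heads in $R$.
Taking $R$ to be the complement of $S$ gives a cut that consists of failed
edges and at most $k/p$ others.

\subsection{Local certificates protect every sweep}

Each vertex $y$ runs its own sweep, with $y$ as the only sink, and
discards an incoming edge that this sweep does not use. The comparison
lemma says that a sweep which has not absorbed $y$ cannot be ahead of the
sweep of $y$. Hence no discarded edge ever crosses the cut of any sweep.
The cut found in $H$ is then also a cut in $G$.

The comparison remains valid if the sweep of $y$ starts at the boundary
of a set $X\ni y$ and the other sweep starts anywhere outside $X$.
Thus $y$ pays once for all roots outside $X$.

\subsection{Recursing on small sets}

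Rooted preservers dispose of the case in which the SCC of $u$ and $v$ is
large or crosses a sparse cut. In the remaining case, that SCC lies in a
small set $R$ with few incoming edges or few outgoing edges.

There are too many possible sets $R$ to recurse on each one. We use a
backward sweep to enlarge a fixed set $X\ni u$ to a set $X^+$. For every
$R$, some intermediate set has few entering edges with tails in $R$.
Deleting them confines the SCC of $u$ to $X^+$. Ball growing gives a few
ordered lists of such sets, and each list is made disjoint by removing
earlier sets from later ones. Few edges lead from a typical piece to the
earlier sets. Rooted preservers at the tails of those edges confine the
SCC to one piece, and we recurse on that piece.

\section{The size lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $j\geq1$ and $\ell\geq0$ be integers with
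\begin{equation}\label{eq:lower}
 (\ell+1)j\leq k,\qquad \eps(\ell+1)<1,\qquad 12j2^\ell\leq n.
\end{equation}
Take an outward binary tree of height $\ell$ with root $\rho$. Replace
each tree edge by $j$ internally disjoint paths of length two. Give each
leaf $x$ a private set $N_x$ of $2j$ out-neighbors. Add $j$ return
vertices, each with an edge to $\rho$. This uses at most $6j2^\ell$
vertices. Let $Y$ consist of the remaining vertices, so $|Y|\geq n/2$.
Add all edges from each $N_x$ to $Y$, and all edges from $Y$ to the
return vertices.

Suppose that $H$ has at most $j$ edges from $N_x$ to some $y\in Y$.
Let $F$ contain these edges and the $\ell j$ edges that leave the
$\rho$--$x$ tree path toward siblings. Then $\rho$ cannot reach $y$ in
$H-F$, while $\lambda_{G-F}(\rho,y)\geq j$. By~\eqref{eq:lower},
$|F|\leq k$ and $\eps|F|<j$. So $H$ is neither a $(k,\eps)$-preserver
nor a rooted preserver in the sense of Theorem~\ref{thm:rooted}.
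Every preserver therefore has at least $j2^\ell n/2$ edges.

Take $\ell=\lceil1/\eps\rceil-2$ and $j=\lfloor k/(\ell+1)\rfloor$.
The first two conditions in~\eqref{eq:lower} hold, and
$j2^\ell\geq\eps2^{1/\eps}k/8$. We may assume $n\geq12$. If the third
condition fails, decrease $\ell$ and then $j$, one unit at a time, until
it holds. Each step loses at most a factor of two, so in this case
$j2^\ell>n/24$ at the end.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
We have $\eps2^{1/\eps}\geq2^{1/(2\eps)}/3$. Theorem~\ref{thm:lower}
therefore gives $s(n,k,\eps)=\Omega(kn\min\{n^\delta,2^{1/(2\eps)}\})$.
The last factor is at least one. It is $n^{\Omega(1)}$ along any sequence
on which $\eps\log n$ is bounded. If $\eps\log n\to\infty$, apply
Theorem~\ref{thm:main}.
\end{proof}

\section{The recursive construction}\label{sec:recursive}

This section derives Theorem~\ref{thm:main} from two lemmas, which are
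proved in Sections~\ref{sec:sweeps} and~\ref{sec:marks}.

\subsection{Two tools}

For a graph $\Gamma$, let $E_\Gamma(A,A')$ be the set of edges from $A$
to $A'$. The sets $\delta^+_\Gamma(A)$ and $\delta^-_\Gamma(A)$ contain
the edges leaving and entering $A$. The parameter $p$ is a positive
integer. For a list $X_1,\ldots,X_r$ of vertex sets, put $Y_0=\varnothing$
and
\[
 Y_j=X_1\cup\cdots\cup X_j,\qquad D_j=X_j\setminus Y_{j-1}.
\]
We call the disjoint sets $D_j$ the \emph{pieces} of the list.

\begin{lemma}[Marks]\label{lem:marks}
Let $X_1,\ldots,X_r$ be a list of vertex sets in a directed graph
$\Gamma$. For each $j$, let $M_j$ be a multiset of vertices of $D_j$,
called \emph{marks}. In polynomial time one can find $H\subseteq\Gamma$
with at most
\[
 4\ee^p\sum_j\bigl(|\delta^-_\Gamma(X_j)|+|M_j|\bigr)|D_j|
\]
edges and the following property. Fix an index $j$, a vertex set $S$,
and an edge set $F\supseteq\delta^-_H(S)$. One can choose an edge set
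$F'$ and declare some marks of $M_j$ \emph{spoiled}, with at most
$2|F|/p$ edges and spoiled marks in total, so that every unspoiled mark
$a\in M_j$ satisfies both conditions below.
\begin{enumerate}[label=(\roman*)]
\item If $a\notin S$, then $\Gamma[Y_j]-F-F'$ has no path from $a$ to $S$.
\item If $a\in S$, then $\Gamma[D_j]-F-F'$ has no path from
$D_j\setminus S$ to $a$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Padding]\label{lem:padding}
Let $\Gamma$ be a directed graph, let $\gamma>0$ be rational, and put
$\cost(X)=|\delta^-_\Gamma(X)|+\gamma|X|$. Given $X$, one can find in
polynomial time a set $X^+\supseteq X$ with
$\cost(X^+)\leq\ee^p\cost(X)$ and the following property. For every
vertex set $R$, some $\widetilde X$ with
$X\subseteq\widetilde X\subseteq X^+$ satisfies
\[
 |E_\Gamma(R\setminus\widetilde X,\widetilde X)|\leq\cost(R)/p.
\]
\end{lemma}

\subsection{Parameters and the task at one node}

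If $k\geq n$ or $\eps\log n<1$, then $H=G$ proves
Theorem~\ref{thm:main}. Otherwise set
\[
 h=\lfloor(\eps\log n)^{1/4}\rfloor,\quad
 p=\lceil16h/\eps\rceil,\quad t=h^2,\quad
 g=\lceil n^{1/h}\rceil,\quad B=3^{pt},\quad K=2k.
\]
Since $h^4\leq\eps\log n$, we have $pt\leq17(\log n)/h$. Hence
\begin{equation}\label{eq:small}
 \ee^p,\quad B,\quad g,\quad(O(\log^2n))^h
 \qquad\text{are all at most } n^{O(1/h)}.
\end{equation}

A recursion node is a set $Z\subseteq V$ with $z=|Z|\geq2$.

\begin{proposition}[One node]\label{prop:node}
A randomized polynomial-time procedure returns a subgraph
$H_Z\subseteq G[Z]$ with $kn^{O(1/h)}z$ edges and a family of subsets of
$Z$, called \emph{children}. Each child has at most $z/g$ vertices, and
their total size is $O(n^{1/t}\log^2n)\cdot z$. The following holds with
probability at least $1-n^{-c'}$, for any prescribed constant $c'$.

Let $S\subseteq Z$, $u\in Z\setminus S$, and $v\in S$. Let
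$F\supseteq\delta^-_{H_Z}(S)$ have at most $k$ edges. Then there is a set
$F_Z$ of at most $8k/p$ edges such that any SCC of $G[Z]-F-F_Z$
containing both $u$ and $v$ is contained in a child.
\end{proposition}

The graph $H_Z$ is a union of subgraphs supplied by
Lemma~\ref{lem:marks}. The hypothesis on $F$ then holds for each of them.
Throughout the next three subsections, put $\sigma=z/(6gB)$.

\subsection{Sparse cuts and large components}

Leighton and Rao~\cite{lr} give a polynomial-time algorithm that
approximates
\[
 \min\ \frac{|E(P_1,P_2)|}{\min\{|P_1|,|P_2|\}}
\]
over all ordered bipartitions of a directed graph, within a factor
$\alpha=O(\log n)$. Start with the single part $Z$. While this algorithm
finds a bipartition of some part with ratio at most $\alpha K/\sigma$,
split that part and add $E(P_1,P_2)$ to a set $\Pi$. Charging each split
to its smaller side gives
\[
 |\Pi|\leq(\alpha K/\sigma)\,z\log z=O(KgB\log^2n).
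\]
Every cycle of $G[Z]-\Pi$ lies in one final part. Moreover, every
bipartition of a final part satisfies
\begin{equation}\label{eq:expansion}
 |E(P_1,P_2)|\leq K\quad\Longrightarrow\quad
 \min\{|P_1|,|P_2|\}<\sigma.
\end{equation}
Let $G'$ be the disjoint union of the graphs $G[P]$ over all final parts
$P$.

Next sample $\lceil c_0K(z/\sigma)\ln n\rceil$ vertices of $Z$,
independently and uniformly, where $c_0$ is a large constant. Consider
all SCCs with at least $\sigma$ vertices that arise from $G'$ by deleting
at most $K$ edges. There are at most $n^{2K+1}$ of them. The
\emph{sampling event} is that each one receives more than $K$ samples,
counted with multiplicity. By the Chernoff bound, this event fails with
probability at most $n^{2K+1-c_0K/8}\leq n^{-c'}$. We assume from now on
that it holds.

Apply Lemma~\ref{lem:marks} to $G[Z]$ with the one-set list $X_1=Z$.
Use one mark for each sample and one mark at the tail of each edge of
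$\Pi$. Include the resulting $O(\ee^pKgB\log^2n)\cdot z$ edges in $H_Z$.

\begin{lemma}\label{lem:small-side}
Let $S,u,v,F$ be as in Proposition~\ref{prop:node}. There is a set $F_1$
of at most $2k/p$ edges with the following property. If an SCC $C$ of
$G[Z]-F-F_1$ contains $u$ and $v$, then $G[C]=G'[C]$, and $C$ lies in a
set $R$ with
\[
 |R|\leq3\sigma,\qquad
 \min\{|\delta^-_{G'}(R)|,|\delta^+_{G'}(R)|\}\leq K.
\]
\end{lemma}

\begin{proof}
Let $F_1$ contain the set $F'$ from Lemma~\ref{lem:marks} and the edges of
$\Pi$ whose marks are spoiled. Then $|F_1|\leq2k/p$ and
$|F\cup F_1|\leq K$. Every mark in $C$ reaches $v$ and is reached from
$u$. By (i) and (ii), all these marks are spoiled. In particular, no
surviving edge of $\Pi$ lies inside $C$. So $C$ lies in one part $P$ and
is an SCC of $G'-F-F_1$. It receives at most $2k/p\leq K$ samples, and the
sampling event gives $|C|<\sigma$.

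In $G'-F-F_1$, let $R^-$ be the set of vertices that reach $C$, and $R^+$
the set of vertices reachable from $C$. Both lie in $P$, and
$R^-\cap R^+=C$. In $G'$, at most $K$ edges enter $R^-$ and at most $K$
leave $R^+$. If either set has fewer than $\sigma$ vertices, take it as
$R$. Otherwise~\eqref{eq:expansion} gives $|P\setminus R^-|<\sigma$ and
$|P\setminus R^+|<\sigma$. Then $|P|<3\sigma$, and we take $R=P$.
\end{proof}

\subsection{Covering the small sets}\label{sec:cover}

We describe this stage for $G'$. The procedure also performs it for the
reverse of $G'$ and reverses the selected edges back.

Use Lemma~\ref{lem:padding} in $G'$ with $\gamma=K/(3\sigma)$. Call a
vertex $w$ \emph{eligible} if some set containing it has cost at most
$2K$. A minimum-cut computation finds such a set $I_0(w)$ when one exists.
Define $I_{i+1}(w)=I_i(w)^+$ for $0\leq i<t$. Each set $I=I_i(w)$ has
cost at most $2KB$, so
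\begin{equation}\label{eq:set-bounds}
 |\delta^-_{G'}(I)|\leq2KB,\qquad |I|\leq2KB/\gamma=z/g.
\end{equation}

We form lists of such sets. Each list entry has the form
$X_j=I_{i+1}(w)$, and we call $I_i(w)$ its \emph{core}. The \emph{exits}
of piece $D_j$ are the edges of $E_{G'}(D_j,Y_{j-1})$. A piece is
\emph{light} if it has at most $4KB$ exits.

\begin{lemma}\label{lem:cover}
In polynomial time one can form $O(n^{1/t}\log^2n)$ lists with the
following property. For each eligible vertex $w$, some list has a light
piece $D_j$ such that $w$ belongs both to $D_j$ and to the core of $X_j$.
\end{lemma}

\begin{proof}
First ignore lightness. We build one list per round. At the start of a
round, let $W$ be the set of eligible vertices not yet \emph{served}.
While $W$ is nonempty, choose $w\in W$. Since
$|I_0(w)\cap W|\geq1$ and $|I_t(w)\cap W|\leq n$, some $i<t$ satisfies
\[
 |I_{i+1}(w)\cap W|\leq n^{1/t}\,|I_i(w)\cap W|.
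\]
Append $I_{i+1}(w)$ to the list, declare the vertices of $I_i(w)\cap W$
served, and remove $I_{i+1}(w)$ from $W$. A vertex served by an entry lies
in its core and in no earlier entry. It therefore lies in the
corresponding piece. Each round serves at least an $n^{-1/t}$ fraction of
the unserved vertices, so $O(n^{1/t}\log n)$ rounds suffice.

Now consider a list of length $r\leq z$. An exit of $D_j$ enters some
earlier set $X_i$, and different pieces have different exits.
By~\eqref{eq:set-bounds}, there are at most $2KBr$ exits in total.
Thus at least half the pieces are light. Output the list, delete the
entries with light pieces, and repeat with the shorter list. Deleting
entries only enlarges the pieces of the remaining entries, so their
served vertices stay in them. After at most $\log z+1$ repetitions,
every entry has had a light piece.
\end{proof}

For each list, apply Lemma~\ref{lem:marks} to $G'$. If $D_j$ is light,
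put one mark at the tail of each of its exits, and make $D_j$ a child.
Otherwise take $M_j=\varnothing$. Include the resulting subgraph in $H_Z$.
By~\eqref{eq:set-bounds}, it has at most $24\ee^pKBz$ edges.

\subsection{Confining a component to a child}

\begin{proof}[Proof of Proposition~\ref{prop:node}]
The children from one list are disjoint, and each has at most $z/g$
vertices. Lemma~\ref{lem:cover} bounds their total size. The number of
edges of $H_Z$ is
\[
 O\bigl(\ee^pKB(g+n^{1/t})\log^2n\bigr)\cdot z=kn^{O(1/h)}z
\]
by~\eqref{eq:small}. All the multisets of marks have polynomial size.

Fix $S,u,v,F$, and take $F_1$ from Lemma~\ref{lem:small-side}. If $u$ and
$v$ lie in different SCCs of $G[Z]-F-F_1$, put $F_Z=F_1$. Otherwise take
$C$ and $R$ from that lemma. We may assume $|\delta^-_{G'}(R)|\leq K$.
In the other case, reverse all edges, replace $S$ by $Z\setminus S$, and
exchange $u$ with $v$. This preserves the hypotheses, and the stage of
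Section~\ref{sec:cover} was performed in both orientations.

Now $\cost(R)\leq2K$, so $u$ is eligible. Choose a list and a light piece
$D_j\ni u$ such that $u$ lies in the core $I$ of $X_j=I^+$.
Lemma~\ref{lem:padding} gives a set $\widetilde X$ with
$I\subseteq\widetilde X\subseteq X_j$ for which
\[
 F_2=E_{G'}(R\setminus\widetilde X,\widetilde X)
\]
has at most $2K/p=4k/p$ edges. Apply the guarantee of
Lemma~\ref{lem:marks} for this list to $j,S,F$. Let $F_3$ contain the
resulting set $F'$ and the exits of $D_j$ whose marks are spoiled.
Then $|F_3|\leq2k/p$. Put $F_Z=F_1\cup F_2\cup F_3$, so $|F_Z|\leq8k/p$.

Suppose that an SCC $C'$ of $G[Z]-F-F_Z$ contains $u$ and $v$. Then
$C'\subseteq C\subseteq R$, and all edges inside $C'$ belong to $G'$.
Every vertex of $C'$ reaches $u\in\widetilde X$ within $C'$. Since $F_2$
has been deleted, $C'\subseteq\widetilde X\subseteq X_j$.

Assume that $C'\nsubseteq D_j$. Follow a surviving path in $C'$ from $u$
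to a vertex outside $D_j$, and let $(a,b)$ be its first edge leaving
$D_j$. Then $b\in X_j\setminus D_j\subseteq Y_{j-1}$. So $(a,b)$ is a
surviving exit, and its mark at $a$ is unspoiled. If $a\in S$, the path
from $u\notin S$ to $a$ contradicts (ii). If $a\notin S$, a path from $a$
to $v\in S$ inside $C'\subseteq Y_j$ contradicts (i). Hence $C'$ lies in
the child $D_j$.
\end{proof}

\subsection{The recursion, correctness, and output size}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:node} to $V$, and recursively to every child
with at least two vertices. Let $H^{(k)}$ be the union of the graphs
$H_Z$. Since $g^h\geq n$, all nodes have depth less than $h$. Their total
size is at most
\[
 hn\bigl(O(n^{1/t}\log^2n)\bigr)^h=n^{1+O(1/h)},
\]
by~\eqref{eq:small} and $t=h^2$. Hence $H^{(k)}$ has $kn^{1+O(1/h)}$
edges, and the running time is polynomial. There are polynomially many
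nodes, so a large enough $c'$ makes all sampling events hold with the
required probability.

Let $|F|\leq k$, and suppose that $u$ cannot reach $v$ in $H^{(k)}-F$.
Let $S$ be the set of vertices that $u$ cannot reach there. At every node
$Z$ containing $u$ and $v$, the sets $S\cap Z$ and $F$ satisfy the
hypotheses of Proposition~\ref{prop:node}. Start at $Z=V$. As long as an
SCC of $G[Z]-F-F_Z$ contains $u$ and $v$, move to a child containing that
SCC. The descent stops after visiting at most $h$ nodes. Let $F'$ be the
union of their sets $F_Z$. Then
\[
 |F'|\leq8hk/p\leq\eps k/2.
\]
An SCC of $G-F-F'$ containing $u$ and $v$ would lie in every visited
node, by induction along the descent. It would be strongly connected in
$G[Z]-F-F_Z$ at the last node $Z$, contrary to the stopping rule.
Thus $\lambda_{G-F}(u,v)\leq\eps k/2$.

Finally, let $H$ be the union of the graphs $H^{(k')}$ over the powers of
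two $k'<2k$. Their size bounds form a geometric sum. For a nonempty set
$F$, use the value with $|F|\leq k'<2|F|$, so that
$\eps k'/2\leq\eps|F|$. For $F=\varnothing$, use $k'=1$, for which
$\eps k'/2<1$. In both cases~\eqref{eq:definition} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
Suppose that $j=\lambda_{H-F}(u,v)\leq k$, and let $F_0$ be a set of $j$
edges that separates the pair in $H-F$. Applying~\eqref{eq:definition} to
$F\cup F_0$ gives $\lambda_{G-F}(u,v)\leq j+(\eps/2)(|F|+j)$. Both
assertions follow, the second by taking $F=\varnothing$.
\end{proof}

\section{Sweeps}\label{sec:sweeps}

A \emph{network} $\Gamma$ is a directed graph with positive rational
capacities and a source $s$ that has no entering edge. Parallel edges are
allowed. Write $d=\capa(\delta^+(s))$. For a function $f$ on the edges,
the \emph{net outflow} of a vertex set $Q$ is
$\partial f(Q)=f(\delta^+(Q))-f(\delta^-(Q))$. It is the sum of the net
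outflows of the vertices of $Q$.

\begin{definition}\label{def:sweep}
Let $T\subseteq V(\Gamma)\setminus\{s\}$ be a set of sinks. A
\emph{sweep toward $T$} consists of a flow $f$ and sets $A_\tau$ for
$0\leq\tau<p$. The flow satisfies $0\leq f\leq\capa$ and vanishes on
edges with tails in $T$. The sets contain $s$, avoid $T$, and are
nondecreasing in $\tau$. They are constant on each of finitely many
intervals $[\tau_i,\tau_{i+1})$ that partition $[0,p)$. We require:
\begin{enumerate}[label=(S\arabic*)]
\item Every vertex of $A_\tau$ is reachable from $s$ inside $A_\tau$.
\item Edges leaving $A_\tau$ are saturated by $f$, and edges entering
$A_\tau$ carry no flow.
\item Every set $Q\subseteq V(\Gamma)\setminus(T\cup\{s\})$ satisfies
\[
 \partial f(Q)=\int_0^p\capa\bigl(E(A_\tau,Q\setminus A_\tau)\bigr)\,d\tau.
\]
\end{enumerate}
\end{definition}

Both sides of (S3) are additive in $Q$, so it suffices to check single
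vertices. Note that one flow $f$ saturates the cuts at all times.

\subsection{Existence and two inequalities}

\begin{lemma}\label{lem:existence}
For every network and every sink set, a sweep can be found in polynomial
time.
\end{lemma}

\begin{proof}
Let $\beta\geq0$ be a vector of supplies on $V(\Gamma)\setminus T$. By the
max-flow/min-cut theorem, some flow into $T$ has these net outflows if
and only if $\beta(Q)\leq\capa(\delta^+(Q))$ for all
$Q\subseteq V(\Gamma)\setminus T$. Call $\beta$ \emph{feasible} in this
case, and call $Q$ \emph{tight} if equality holds. By submodularity,
a union of tight sets is tight.

Initially let $\beta(s)$ be the minimum cut value between $s$ and $T$,
and let all other supplies be zero. We proceed in phases. In each phase,
let $W$ be the maximal tight set, which contains $s$. Let $A$ be the set
of vertices reachable from $s$ inside $W$. Put $A_\tau=A$ during the
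phase. Increase $\beta(x)$ at rate $\capa(E(A,\{x\}))$ for every
$x\notin A\cup T$. Continue as long as $\beta$ remains feasible, or until
time $p$.

A vertex with positive rate lies outside $W$, and hence in no tight set.
So the phase has positive length, and $W$ remains tight. Both $W$ and $A$
are therefore nondecreasing. A phase that ends before time $p$ makes some
set tight that contains a vertex with positive rate. That vertex joins
$A$. Thus there are at most $|V(\Gamma)|$ phases.

Every vertex other than $s$ with positive supply is an out-neighbor of an
earlier set $A$. If it lies in $W$, it lies in the current $A$. Hence
$\beta(A)=\beta(W)$. Since also $\delta^+(A)\subseteq\delta^+(W)$,
feasibility shows that $A$ is tight. It stays tight, because no supply is
added inside it later. Let $f$ realize the final supplies. Tightness gives
(S2), and (S1) and (S3) hold by construction.

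Each set $W$ is found by a maximum-flow computation, and each phase length
by a linear program. Scale the capacities to integers. The length of a
phase that ends before time $p$ is the slack of some set divided by its
total rate. Such a phase multiplies the common denominator by at most the
total capacity. All numbers therefore have polynomially many bits.
\end{proof}

\begin{lemma}\label{lem:inequalities}
Every sweep toward $T$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\capa(\delta^+(A_\tau))\leq d\ee^\tau$ for all $\tau$, and the
total flow entering $T$ is at most $d\ee^p$.
\item For each $Q\subseteq V(\Gamma)\setminus(T\cup\{s\})$, some time
$\tau$ satisfies
\[
 \capa(E(A_\tau,Q\setminus A_\tau))\leq\capa(\delta^+(Q))/p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi(\tau)=\capa(\delta^+(A_\tau))$. By (S2),
$\varphi(\tau)=\partial f(A_\tau)$. Apply (S3) to $A_\tau\setminus\{s\}$.
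The integrand vanishes from time $\tau$ onward, so
\[
 \varphi(\tau)\leq d+\int_0^\tau\varphi(\tau')\,d\tau'.
\]
Gr\"onwall's inequality gives $\varphi(\tau)\leq d\ee^\tau$. The flow
entering $T$ is $\partial f(V(\Gamma)\setminus T)$, which is at most
$d+\int_0^p\varphi\leq d\ee^p$. For (b), the integral in (S3) is at most
$\capa(\delta^+(Q))$. Its integrand is at most the average at some time.
\end{proof}

\subsection{Padding a cut}

\begin{proof}[Proof of Lemma~\ref{lem:padding}]
Reverse $\Gamma$, delete all edges with heads in $X$, and contract $X$ to
a source $s$. Give the remaining edges unit capacity. Add a sink
$\omega$, and an edge of capacity $\gamma$ from each vertex outside $X$ to
$\omega$. The source capacity is $d=|\delta^-_\Gamma(X)|$.

Take a sweep toward $\{\omega\}$, and put
$X_\tau=X\cup(A_\tau\setminus\{s\})$. By Lemma~\ref{lem:inequalities}(a),
\[
 \cost(X_\tau)=\capa(\delta^+(A_\tau))+\gamma|X|
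 \leq d\ee^\tau+\gamma|X|\leq\ee^p\cost(X).
\]
Let $X^+$ be the last of these sets.

Given $R$, put $Q=R\setminus X$. A unit edge leaving $Q$ in the network is
the reverse of an edge that enters $R$ in $\Gamma$. Hence
$\capa(\delta^+(Q))\leq\cost(R)$. The network edges from $A_\tau$ to
$Q\setminus A_\tau$ are the reverses of the edges in
$E_\Gamma(R\setminus X_\tau,X_\tau)$. Take $\widetilde X=X_\tau$ at the
time supplied by Lemma~\ref{lem:inequalities}(b).
\end{proof}

\section{Rooted preservers with shared edges}\label{sec:marks}

All capacities in this section are one. For a graph $H$ and a multiset
$M$ of its vertices, the network $H^M$ is obtained by adding a source $s$
and one edge from $s$ to each element of $M$.

\subsection{Comparing two sweeps}

\begin{lemma}[Comparison]\label{lem:comparison}
Let $\Gamma$ be a network and let $X\subseteq V(\Gamma)\setminus\{s\}$.
Let $M$ be a multiset on $X$ that contains the head of every edge of
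$\delta^-_\Gamma(X)$, counted with multiplicity. Let $(f,A_\tau)$ be any
sweep of $\Gamma$. Let $(f',A'_\tau)$ be a sweep of $\Gamma[X]^M$ toward a
single vertex $y\in X$. Then
\[
 y\notin A_\tau\quad\Longrightarrow\quad A_\tau\cap X\subseteq A'_\tau.
\]
\end{lemma}

\begin{proof}
Suppose not, and let $\tau$ be the first time at which
$Q=(A_\tau\cap X)\setminus A'_\tau$ is nonempty. Then $y\notin A_\tau$,
so $Q$ contains no source or sink of either sweep. For $\xi\leq\tau$, let
$\iota(\xi)$ count the edges of $\Gamma$ from $A_\xi\setminus Q$ to $Q$.
Let $\iota'(\xi)$ count the edges of $\Gamma[X]^M$ from $A'_\xi$ to $Q$.

We have $(A_\xi\setminus Q)\cap X\subseteq A'_\xi$ for every
$\xi\leq\tau$. Edges arriving from outside $X$ are matched by source
edges of $\Gamma[X]^M$. Hence $\iota(\xi)\leq\iota'(\xi)$. Also
$\iota(\tau)\geq1$ by (S1).

Let $m$ be the number of edges from $Q$ to
$X\setminus(A'_\tau\cup Q)$. They leave $A_\tau$, so $f$ saturates them.
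No flow of $f$ enters $Q$ from outside $A_\tau$. The flow $f'$ saturates
the edges from $A'_\tau$ to $Q$ and vanishes on the edges from $Q$ to
$A'_\tau$. Therefore
\begin{equation}\label{eq:comparison}
 \partial f(Q)\ \geq\ m-\iota(\tau)\ \geq\ m-\iota'(\tau)\ \geq\
 \partial f'(Q).
\end{equation}

On the other hand, $Q$ is disjoint from $A_\xi$ for $\xi<\tau$ and is
contained in $A_\xi$ for $\xi\geq\tau$. The set $A'_\xi$ is disjoint from
$Q$ for $\xi\leq\tau$ and is constant on some interval
$[\tau,\tau+\eta)$ with $\eta>0$. By (S3),
\[
 \partial f'(Q)\ \geq\ \int_0^\tau\iota'(\xi)\,d\xi+\eta\,\iota'(\tau)
 \ >\ \int_0^\tau\iota(\xi)\,d\xi\ =\ \partial f(Q).
\]
This contradicts~\eqref{eq:comparison}.
\end{proof}

\subsection{Restricting incoming edges}

\begin{lemma}\label{lem:restriction}
Let $\Gamma$ be a network whose source has outdegree $d$, and let
$D\subseteq V(\Gamma)\setminus\{s\}$. In polynomial time one can delete
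edges with heads in $D$ so that each vertex of $D$ has indegree at most
$2d\ee^p$ and the following holds. In every sweep of the resulting
network, toward any sink set, no deleted edge leaves any set $A_\tau$.
No edge leaving $s$ is deleted.
\end{lemma}

\begin{proof}
Suppose that $y\in D$ has indegree greater than $2d\ee^p$ in the current
network $\Gamma_1$. Take a sweep $(f,A_\tau)$ toward $\{y\}$, and let $A$
be its last set. If the edges with nonintegral flow contain an undirected
cycle, push flow around it until one of them becomes integral. This
changes no net outflow and no integral edge, so we still have a sweep.
We may therefore assume that these edges form a forest.

By (S2), the tree of this forest that contains $y$ avoids $A$. Each
nonintegral edge entering $y$ attaches its own branch of that tree.
The net outflow of the branch is nonintegral, so the branch contains a
vertex with nonzero net outflow. By (S3), this vertex is the head of an
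edge leaving some $A_\tau$, and that edge also leaves $A$.
Lemma~\ref{lem:inequalities}(a) now shows that at most $d\ee^p$
nonintegral edges enter $y$. It also shows that at most $d\ee^p$
saturated edges enter $y$.

Hence some edge $e=(x,y)$ has $f(e)=0$. By (S2), $x\notin A$, and in
particular $x\neq s$. Delete $e$. The same flow and sets form a sweep of
$\Gamma_1-e$ toward $\{y\}$, and they never absorb $x$.

Apply Lemma~\ref{lem:comparison} to $\Gamma_1-e$, with $X$ the set of all
vertices other than $s$ and $M$ the heads of the source edges. It shows
that, in any sweep of $\Gamma_1-e$, a set that avoids $y$ also avoids $x$.
Thus $e$ leaves none of its sets. Assigning zero flow to $e$ makes it a
sweep of $\Gamma_1$.

Repeat until all indegrees in $D$ satisfy the bound. By induction, a
sweep of the final network is a sweep of every earlier network, and no
deleted edge leaves its sets.
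\end{proof}

\subsection{Sharing edges along a list}

\begin{lemma}\label{lem:forward}
In the setting of Lemma~\ref{lem:marks}, one can find in polynomial time
a subgraph $H\subseteq\Gamma$ with the following properties. Each vertex
of $D_j$ has indegree at most $2\ee^p(|\delta^-_\Gamma(X_j)|+|M_j|)$, and
vertices outside $Y_r$ have indegree zero. For all $j$, $S$, and
$F\supseteq\delta^-_H(S)$, some set $A\subseteq Y_j\setminus S$ satisfies
\begin{equation}\label{eq:forward}
 \#\{\text{marks of }M_j\text{ outside }A\cup S\}
 +|E_\Gamma(A,Y_j\setminus A)\setminus F|\ \leq\ |F|/p.
\end{equation}
\end{lemma}

\begin{proof}
Initially let $H$ contain all edges with heads in $Y_r$. Let $N_i$ be the
multiset $M_i$ together with the head of each edge of
$\delta^-_\Gamma(X_i)$. For $i=1,\ldots,r$ in this order, apply
Lemma~\ref{lem:restriction} to $H[X_i]^{N_i}$ and $D_i$. Remove the
deleted edges from $H$. An edge entering $X_i$ is represented by a source
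edge, so the indegree bound follows. Later pieces are disjoint from
$X_i$, so $H[X_i]$ does not change after step $i$.

Fix $j,S,F$. Let $M$ consist of the marks of $M_j$ outside $S$. Take a
sweep $(f,A_\tau)$ of $H[Y_j]^M$ toward $S\cap Y_j$. Every edge leaving
$Q=Y_j\setminus S$ in this network belongs to $F$. By
Lemma~\ref{lem:inequalities}(b), at some time $\tau$ there are at most
$|F|/p$ edges from $A_\tau$ to $Q\setminus A_\tau$. Put
$A=A_\tau\setminus\{s\}$. The edges just counted are the source edges to
marks outside $A\cup S$ and the edges of $H$ from $A$ to $Q\setminus A$.
All edges of $H$ from $A$ to $S$ belong to $F$. To
prove~\eqref{eq:forward}, it remains to show that
$E_\Gamma(A,Y_j\setminus A)\subseteq E(H)$.

Suppose that an edge $(x,y)$ in this set is missing from $H$. Then
$y\in D_i$ for some $i\leq j$, and the edge was deleted at step $i$.
In particular, $x\in X_i$. We apply Lemma~\ref{lem:comparison} to the
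network $H[Y_j]^M$, the set $X_i$, and the multiset $N_i$. To check its
hypothesis, consider an edge entering $X_i$ in that network. It is either
an edge of $\delta^-_\Gamma(X_i)$ or a source edge. The second case occurs
only if $i=j$, because $D_j$ is disjoint from all earlier sets.
In both cases $N_i$ accounts for its head.

Let $(f',A'_\tau)$ be a sweep of $H[X_i]^{N_i}$ toward $\{y\}$. Since
$y\notin A_\tau$, the comparison gives $x\in A'_\tau$. The deleted edge
$(x,y)$ then leaves $A'_\tau$, contradicting the guarantee of
Lemma~\ref{lem:restriction} at step $i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marks}]
Take the subgraph from Lemma~\ref{lem:forward}. For each $j$, also apply
that lemma to the reverse of $\Gamma[D_j]$, with the one-set list $D_j$
and marks $M_j$. Reverse the resulting edges back; there are at most
$2\ee^p|M_j||D_j|$ of them. Let $H$ be the union of all these subgraphs.
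It has the stated size.

Fix $j,S,F$, and take the set $A$ from~\eqref{eq:forward}. Spoil the marks
outside $A\cup S$, and put the edges of
$E_\Gamma(A,Y_j\setminus A)\setminus F$ in $F'$. An unspoiled mark outside
$S$ lies in $A$. No surviving edge leaves $A$ within $Y_j$, and $A$ avoids
$S$. This proves (i).

In the reverse graph on $D_j$, use $D_j\setminus S$ in place of $S$. The
selected edges entering this set are reverses of edges of
$\delta^-_H(S)\subseteq F$. The same argument gives (ii). Each of the two
steps contributes at most $|F|/p$ edges and spoiled marks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Put $p=\lceil1/\eps\rceil$. If $p>\ln n$ or $k\geq n^2$, take $H=G$.
Otherwise apply Lemma~\ref{lem:forward} to $G$, with the one-set list $V$
and with $\lfloor k/p\rfloor+1\leq\eps k+1$ marks at $\rho$. This gives
the indegree bound.

Given $F$, let $S$ be the set of vertices unreachable from $\rho$ in
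$H-F$, and take $A$ from~\eqref{eq:forward}. There are more than $|F|/p$
marks at $\rho$, so $\rho\in A$. The set $F'=\delta^+_G(A)\setminus F$ has
at most $\eps|F|$ edges. Every vertex reachable from $\rho$ in $G-F-F'$
lies in $A\subseteq V\setminus S$. The lower bound was proved in
Section~\ref{sec:lower}.
\end{proof}

\section{Conclusion}

A slack of $\eps|F|$ edges reduces the size of a directed strong
connectivity preserver from exponential in $k$ to $kn^{1+o(1)}$, as long as
$\eps\log n\to\infty$. For $k\leq n^{1-\delta}$ and $\eps\geq1/k$, no
smaller order of slack has this effect.

Several questions remain. For fixed $\eps$, our overhead above $kn$ is
$2^{O(\log^{3/4}n)}$, and we do not know whether it can be made
polylogarithmic. In Theorem~\ref{thm:main}, the additional deletions may
depend on the pair. It would be interesting to find one set of $\eps|F|$
edges that works for all pairs, as Theorem~\ref{thm:rooted} does for one
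root. Vertex failures and almost-linear construction time are also open.

\end{document}
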